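# Cosmological Attractors and de Sitter Landscape on Arbitrary Kähler Cones

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the unified description of $\alpha$-attractors and late-time acceleration from one hyperbolic modulus to any number of moduli with an arbitrary homogeneous Kähler potential. This class contains all Calabi–Yau volumes and does not, in general, have constant curvature. The couplings may be complex, and the nilpotent field may be replaced by any sector with a metastable de Sitter vacuum. We prove that on the inflationary plateau all axions have squared mass $6H^2+4m_{3/2}^2$, while the moduli move along straight lines in Legendre-dual coordinates. At large $N$ this gives $n_s=1-2/N$, however inflation ends, and turns $r=12\alpha/N^2$ into a sharp upper bound. Finally, for potentials homogeneous about the vacuum, we obtain the slow-roll observables in closed form for every geometry, mass matrix and initial condition. For Calabi–Yau volumes they obey the asymptotically sharp bound $r\gtrsim4/N^2$.

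## 1 Introduction

The Universe appears to have accelerated twice, once during inflation and again today. The first phase is constrained by the CMB, which currently gives $n_s=0.9682\pm0.0032$ and $r<0.034$, with a somewhat larger tilt when DESI data are added [1]. The second is most simply described by a vacuum energy $\Lambda\sim10^{-120}$ ($M_{Pl}=1$). If this vacuum belongs to a landscape, one would like the predictions of inflation to be insensitive to the sector that selects it.

Cosmological $\alpha$-attractors [2] have this property. Scalisi [3] considered
$$
K=-3\alpha\ln(\Phi+\bar\Phi)+S\bar S,\qquad W=\Phi^{3\alpha/2}\,[f(\Phi)+g(\Phi)S],\tag{1.1}
$$
with $S$ nilpotent and $f,g$ real holomorphic functions. He showed that generic expansions around $\Phi=0$ give a stable plateau, for any uplifting, with
$$
n_s=1-\frac2N,\qquad r=\frac{12\alpha}{N^2},\tag{1.2}
$$
where $N$ is the number of e-folds before the end of inflation. Related results on stability and on Kähler corrections appear in [4–6].

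The usual explanation of (1.2) is the constant curvature of the half-plane, and extensions to several fields have mostly kept a symmetric geometry. They cover products of disks [7–10], a disk with a light angle [11], the complex ball [12] and particular potentials on the Siegel half-space [13]. Calabi–Yau boundaries have been used to obtain single-inflaton attractors [14]. It is also known that a nilpotent field can generate any potential on any Kähler manifold [15], but this freedom by itself yields no prediction. To our knowledge, it has not been established whether (1.2) survives when many light moduli explore a non-symmetric geometry.

In this paper we show that axionic shift symmetries and homogeneity of the kinetic term are enough. In Sec. 2 we generalize (1.1) to $K=-\ln P(\mathrm{Re}\,\Phi^i)$, with $P$ any homogeneous function of degree $3\alpha$, and construct its de Sitter vacua. In Sec. 3 we allow arbitrary couplings to a hidden sector, prove stability of the plateau and integrate the motion on it. In Sec. 4 we derive
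$$
n_s=1-\frac2N,\qquad r=\frac{12\alpha_{\rm eff}}{N^2},\qquad 0<\alpha_{\rm eff}\le\alpha,\tag{1.3}
$$
together with a formula for $\alpha_{\rm eff}$. In Sec. 5 we solve a class of models for all initial conditions and bound $r$ from both sides.

Two of our tools come from convex optimization. The Legendre transform is known to straighten the gradient flow of a linear function in a Hessian metric [16], and the Bregman divergence is a standard Lyapunov function for gradient flows in such metrics [17].

## 2 Many moduli and de Sitter exit

Let $\mathcal C\subset\mathbb R^n$ be an open convex cone. Let $P(t)$ be positive, real analytic and homogeneous of degree $d=3\alpha$ on $\mathcal C$. We require only that
$$
k(t)=-\ln P(t)
$$
have a positive definite Hessian. Examples are $P=t^{3\alpha}$, products of such factors, determinants, and the volume $P=\frac16\kappa_{ijl}t^it^jt^l$ on the Kähler cone of a Calabi–Yau threefold.

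We regard $k''$ and $k'''$ as multilinear forms and write $k^{ij}$ for the inverse of $k''$. The Legendre-dual coordinates are $\tau_i=-\partial_ik$. Differentiating $k(\lambda t)=k(t)-d\ln\lambda$ gives
$$
\tau\cdot t=d,\qquad k''(t,\cdot)=\tau,\qquad k'''(t,\cdot,\cdot)=-2k''.\tag{2.1}
$$

With $\Phi^i=t^i+i\theta^i$, the generalization of (1.1) is
$$
K=k(\mathrm{Re}\,\Phi)+S\bar S,\qquad W=P(\Phi)^{1/2}\,[f(\Phi)+g(\Phi)S].\tag{2.2}
$$
The kinetic term is $-\frac12G_{ij}(\partial t^i\partial t^j+\partial\theta^i\partial\theta^j)$, with $G=\frac12k''$. As in the one-field case [4], a Kähler transformation moves the prefactor of $W$ into $K$. It replaces $k$ by
$$
\tilde K=k(t)-\mathrm{Re}\,k(t+i\theta)=G(\theta,\theta)+O(\theta^4),\qquad
\tilde K_i=-\tfrac i2k_{ij}\theta^j+O(\theta^2).\tag{2.3}
$$
At $S=0$ the scalar potential is then
$$
V=e^{\tilde K}\Big[|g|^2-3|f|^2+4k^{ij}(f_i+\tilde K_if)\overline{(f_j+\tilde K_jf)}\Big].\tag{2.4}
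$$

Every model of the form (1.1) embeds in every such geometry with the same $\alpha$. Choose a point $t_v\in\mathcal C$, denote quantities evaluated there by a subscript $v$, and set
$$
x=\frac{\tau_v\cdot\Phi}{d},\qquad y=\Phi-x\,t_v,\qquad
f=\hat f(x)+\frac\mu8\,k''_v(y,y),\qquad g=\hat g(x),\tag{2.5}
$$
with $\hat f,\hat g$ and $\mu$ real. On the ray $t=xt_v$, $\theta=0$, the metric is $3\alpha\,dx^2/(2x^2)$ and
$$
V=\hat g^2-3\hat f^2+\frac{4x^2\hat f'^2}{3\alpha}.
$$
This is the potential of [3], up to normalization.

The ray is an exact trajectory. It is a geodesic, being an orbit of the dilatation, which is a Killing vector of constant norm. The gradient of $V$ has no $\theta$ component, by reality. In a direction $y$ with $\tau_v\cdot y=0$, the only possible contribution comes from differentiating $k^{ij}$. It is proportional to $k'''(t_v,t_v,y)$, which vanishes by (2.1).

A vacuum sits at $t_v$ if $\hat f'(1)=\hat g'(1)=0$. Its gravitino mass is $m=\hat f(1)\geq0$, and $\Lambda=\hat g(1)^2-3m^2$. Take for instance $\hat g''(1)=0$ and $\hat f''(1)=\mu d/4$, so that $f''=\mu k_v''/4$. With $\delta t=t-t_v$, to linear order
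$$
f_i+\tilde K_if=\tfrac14k_{ij}\,[\mu\,\delta t^j+i(\mu-2m)\theta^j].
$$
Expanding (2.4) shows that all moduli and all axions have squared masses, respectively,
$$
m_t^2=\mu(\mu-3m),\qquad m_\theta^2=\mu(\mu-m)+4m^2+2\Lambda.\tag{2.6}
$$
The vacuum is thus stable for any $\Lambda\ge0$ and any $m<\mu/3$, whatever the geometry. These conditions leave the values and slopes of $\hat f,\hat g$ at $x=0$ free.

The choice (2.5) is special. We now turn to generic couplings, for which no ray need be a solution.

## 3 Uplifting attractors on a cone

We enlarge (2.2) to
$$
K=k(\mathrm{Re}\,\Phi)+K_h(\Phi,\bar\Phi,z,\bar z),\qquad W=P(\Phi)^{1/2}\,w(\Phi,z).\tag{3.1}
$$
Here $z$ denotes any set of chiral fields. It may include a nilpotent one, whose scalar is set to zero. Near $\Phi=0$, the function $K_h$ is smooth and gives a positive metric for $z$, and $w$ is holomorphic. No reality condition is imposed.

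The potential of the hidden sector at frozen $\Phi$ is
$$
U(\Phi,z)=e^{K_h}\big(|D_zw|^2-3|w|^2\big).
$$
We make two assumptions.

**(A)** $U(0,z)$ has a non-degenerate local minimum $z_0$, with value $V_0>0$.

**(B)** The slope $c_i=-\partial\ln U/\partial t^i$ at $(0,z_0)$ equals $\tau_i(t_c)$ for some $t_c\in\mathcal C$.

Both conditions are open in the couplings. If $P$ vanishes continuously on $\partial\mathcal C$, then (B) holds whenever $U$ decreases in every direction of the closed cone. In that case $c\cdot t+k(t)$ diverges at the boundary and at infinity, and its minimum is $t_c$. We call the ray through $t_c$ the central ray.

For (2.2), with $f=a_0+a_i\Phi^i+\dots$ and $g=b_0+b_i\Phi^i+\dots$, one has
$$
V_0=|b_0|^2-3|a_0|^2,\qquad V_0c_i=6\,\mathrm{Re}(\bar a_0a_i)-2\,\mathrm{Re}(\bar b_0b_i).
$$
For one modulus, (A) and (B) are therefore the conditions of [3] that the plateau be positive and slope downwards.

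### Stability

Near the central ray, introduce
$$
s=c\cdot t,\qquad t=s\,\omega,\qquad\theta=s\,\beta,\qquad\delta z=z-z_0,
$$
and use the frame $(s\partial_t,\,s\partial_\theta,\,\partial_z)$. By homogeneity, $\tilde K$, $s\tilde K_i$ and $s^2k''$ do not depend on $s$. The metric components in this frame and the potential are hence smooth functions of $(s,\omega,\beta,z)$, including at $s=0$. The metric is $G(\omega)\oplus G(\omega)\oplus(\text{hidden metric})+O(s)$.

At $\beta=0$, the F-terms of the moduli are $O(s)$ in this frame, and so is their metric mixing with $z$. It follows that $V=U(t,z)+O(s^2)$ there. At $s=0$, Eq. (2.3) gives instead
$$
V=U(0,z)+\big[U(0,z)+2e^{K_h}|w|^2\big]\,G(\beta,\beta)+O(\beta^3).
$$
Combining the two limits with (A), we obtain
$$
V=V_0(1-c\cdot t)+R,\tag{3.2}
$$
where $R$ vanishes to second order at $s=\beta=\delta z=0$, for every $\omega$.

At $s=0$ the hidden scalars have the positive masses assumed in (A). They do not mix with the axions, whose mass matrix is proportional to the identity:
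$$
m_\theta^2=2V_0+4m_{3/2}^2=6H^2+4m_{3/2}^2.\tag{3.3}
$$
Here $m_{3/2}=e^{K_h/2}|w|$ is evaluated on the plateau. The curvature has dropped out entirely. For (2.2) this is the value $2(|b_0|^2-|a_0|^2)$ found in [3] for a single axion.

### Motion on the plateau

With complex couplings, $\theta=0$ and $z=z_0$ do not form a consistent truncation. We therefore start from the full background equations for all scalars $\phi$,
$$
\frac{D\dot\phi}{d\ln a}=-(3-\epsilon)\big(\dot\phi+\nabla\ln V\big),\qquad\epsilon=\tfrac12|\dot\phi|^2,\tag{3.4}
$$
where a dot denotes $d/d\ln a$.

Let $u$ be the components of $\dot\phi$ in the above frame. Then (3.4) is a smooth autonomous system in $(s,\omega,\beta,z,u)$, with $\dot s=s\,c\cdot u_t$. It has a family of equilibria $s=\beta=\delta z=u=0$, labelled by $\omega$. The linearization at these points has three kinds of eigenvalues:

- $n$ zeros, associated with $(s,\omega)$;
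- $n$ eigenvalues equal to $-3$, associated with $u_t$;
- the roots of $\nu^2+3\nu+3M^2/V_0=0$, for each axionic or hidden mass $M$.

All the nonzero eigenvalues have negative real part. The centre manifold theorem [18] then gives a locally invariant manifold, of any finite order of differentiability, tangent to the generalized kernel. It contains all nearby equilibria. Every solution approaches a solution on it exponentially fast, for as long as it remains nearby. This manifold is the inflationary valley.

The valley is a graph over $(s,\omega)$ and contains the equilibria, so $\beta$, $\delta z$ and $u$ are $O(s)$ on it. Hence $\dot s=O(s^2)$ and $\dot\omega=O(s)$, which makes $\dot u=O(s^2)$. The connection terms in (3.4) are quadratic in $u$, and are also $O(s^2)$.

The vector $s\partial_t$ is a combination of $s\partial_s$, $\partial_\omega$ and $\beta\cdot\partial_\beta$, so $s\partial_tR$ is again of second order. The $O(s)$ mixing in the metric multiplies gradients which are themselves $O(s)$. The $t$ component of (3.4) thus reduces to
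$$
\dot t=G^{-1}\big(c+O(s)\big),
$$
where the remainder is $s$ times a $C^1$ function of $(s,\omega)$.

Now use $\dot\tau=-k''\dot t$, and note that $s$ is comparable to $1/|\tau|$. In terms of $N=\text{const}-\ln a$ we find
$$
\frac{d\tau}{dN}=2c+\rho(\tau),\qquad\rho=O(|\tau|^{-1}),\qquad\frac{\partial\rho}{\partial\tau}=O(|\tau|^{-2}).\tag{3.5}
$$
In the dual coordinates, the moduli move at leading order along parallel straight lines with constant speed, for any $P$.

Consider the region of large $|\tau|$ inside a narrow circular cone around $c$. On its boundary $2c+\rho$ points inwards, so a trajectory in this region stays there as $N$ increases. Then $|\tau|$ grows linearly and $\rho=O(1/N)$. Integrating (3.5) and using homogeneity gives
$$
\tau=2Nc+O(\ln N),\qquad t=\frac{t_c}{2N}+O\Big(\frac{\ln N}{N^2}\Big).\tag{3.6}
$$
These are the trajectories we study in the next section. They fill an open subset of the valley.

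## 4 Universal predictions

All $n$ moduli are light, so the curvature perturbation is not conserved outside the horizon. We use the standard $\delta N$ formula [19],
$$
\mathcal P_\zeta=\Big(\frac H{2\pi}\Big)^2G^{ij}\partial_i\mathcal N\partial_j\mathcal N,\qquad
r=\frac8{G^{ij}\partial_i\mathcal N\partial_j\mathcal N}.\tag{4.1}
$$
Here $\mathcal N$ counts the e-folds from horizon exit to a late uniform-density slice on which $\zeta$ has settled. The slow-roll corrections to (4.1), and the corrections to the metric induced on the valley, are of relative order $1/N$. They affect the tilt at order $1/N^2$.

We assume only that $\mathcal N$ is differentiable near the trajectory. It may incorporate turns, a violation of slow roll and reheating. All this information enters through the vector
$$
\ell^i(N)=\frac{\partial\mathcal N}{\partial\tau_i}.
$$

The separation of two neighbouring trajectories obeys $d\,\delta\tau/dN=(\partial\rho/\partial\tau)\,\delta\tau$. The difference $\ell\cdot\delta\tau$ between their e-fold numbers is constant. Therefore
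$$
\frac{d\ell}{dN}=-\Big(\frac{\partial\rho}{\partial\tau}\Big)^{T}\ell.
$$
The coefficient is $O(N^{-2})$ and thus integrable. It follows that $\ell$ is bounded, that $d\ell/dN=O(N^{-2})$, and that $\ell=\ell_\infty+O(1/N)$.

Along the trajectory $d\mathcal N/dN=1$, which gives
$$
2\,c\cdot\ell_\infty=1.\tag{4.2}
$$
In particular $\ell_\infty\neq0$. Since $\partial\mathcal N/\partial t=-k''\ell$, the spectrum is
$$
\mathcal P_\zeta=\Big(\frac H{2\pi}\Big)^2\,2k''(\ell,\ell).\tag{4.3}
$$

To find the tilt, use (2.1), (3.5) and (3.6) to write
$$
\frac{dt}{dN}=-k''^{-1}(2c+\rho)=-\frac tN+O\Big(\frac{\ln N}{N^3}\Big).
$$
This gives $\epsilon\simeq k''(t,t)/(4N^2)=3\alpha/(4N^2)$, so the variation of $H$ contributes to the tilt only at order $1/N^2$. The last identity in (2.1) then yields
$$
\frac{d}{dN}\ln k''(\ell,\ell)=-\frac{k'''(t,\ell,\ell)}{N\,k''(\ell,\ell)}+O\Big(\frac{\ln N}{N^2}\Big)=\frac2N+O\Big(\frac{\ln N}{N^2}\Big).
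$$
The unknown vector $\ell$ cancels.

For the amplitude, (3.6) gives $k''(t)\simeq4N^2k''_c$, where $k''_c=k''(t_c)$. Together with (4.2), we arrive at our main result. For any model (3.1) satisfying (A) and (B), on any of the trajectories (3.6),
$$
n_s=1-\frac2N+O\Big(\frac{\ln N}{N^2}\Big),\qquad
r=\frac{12\alpha_{\rm eff}}{N^2}\Big[1+O\Big(\frac{\ln N}N\Big)\Big],\tag{4.4}
$$
$$
3\alpha_{\rm eff}=\frac{(c\cdot\ell_\infty)^2}{k''_c(\ell_\infty,\ell_\infty)}.\tag{4.5}
$$
The constants in the error terms depend on the model and the trajectory.

The cancellation has a geometric origin. The Christoffel symbols of $G$ are $\frac12k^{lm}k_{ijm}$, and on the central ray $k^{ml}c_l=t^m/(2N)$. At leading order, the covariant Hessian of (3.2) along the valley is therefore
$$
\frac{\nabla_i\nabla_jV}{V}=\frac12k_{ijm}k^{ml}c_l=-\frac1N\,G_{ij}.\tag{4.6}
$$
The adiabatic direction and all light entropic directions share the same $\eta=-1/N$. Converting one kind of perturbation into another can change the amplitude of $\zeta$, but not its tilt.

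The amplitude is constrained as well. By (2.1), $c\cdot\ell_\infty=k_c''(t_c,\ell_\infty)$ and $k''_c(t_c,t_c)=3\alpha$. The Cauchy–Schwarz inequality gives
$$
\alpha_{\rm eff}\le\alpha,\tag{4.7}
$$
with equality exactly when $\ell_\infty$ is parallel to $t_c$. This is the familiar inequality $r\le16\epsilon$, with $\epsilon$ now fixed by the degree of $P$ alone. It is saturated in every geometry by the models (2.5). Their trajectory does not turn, so the entropic modes do not source $\zeta$ during the scalar evolution [20].

A lower bound requires more information. Suppose that
$$
P''(t)(\xi,\xi)\ge0\qquad\text{for all }t,\xi\in\mathcal C.\tag{4.8}
$$
This holds for monomials with positive integer exponents on the positive orthant. It also holds for every Calabi–Yau volume, since triple intersections of Kähler classes are positive. It implies
$$
k''(\xi,\xi)=(\tau\cdot\xi)^2-\frac{P''(\xi,\xi)}{P}\le(\tau\cdot\xi)^2.\tag{4.9}
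$$
If $\ell_\infty$ lies in the closure of $\mathcal C$, then (4.5) gives $\alpha_{\rm eff}\ge1/3$. The condition on $\ell_\infty$ means that moving $\tau$ deeper into the dual cone never shortens inflation. We show next that it holds, within slow roll, for a large class of potentials.

## 5 General mass matrices and initial conditions

The expansion (4.4) is useful when $\tau$ is close to $2Nc$ at horizon exit. Far from the central ray, the moduli leave the plateau at different times and inflation proceeds in stages. In this section we treat all these trajectories at once, in the slow-roll approximation.

Let $Q$ be a real homogeneous polynomial of degree $p$, positive away from the origin. For $p=2$ it is an arbitrary positive mass matrix. In (2.2) choose
$$
f=m,\qquad g=\sqrt{3m^2+\Lambda+Q(\Phi-t_v)}.\tag{5.1}
$$
Then $\theta=0$ is a consistent truncation, and on it
$$
V=\Lambda+Q(t-t_v).
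$$
For one modulus these are the usual E-models.

Expanding (2.4) in $\theta$ and including the connection gives the axion mass matrix
$$
M^2(\theta,\theta)=(2V+4m^2)\,G(\theta,\theta)+\frac{(Q'\cdot\theta)^2}{g^2}-Q''(\theta,\theta)+\tfrac12k'''(\theta,\theta,k''^{-1}Q').\tag{5.2}
$$
The second term is non-negative. The last two terms and the trajectory itself are independent of $m$. Relative to $G$, these two terms are bounded on compact subsets of $\mathcal C$ and tend to zero along (3.6). The curvature term in the fluctuation equations behaves in the same way. Hence, on any such trajectory, all axions are stable up to and including the vacuum once $m$ exceeds a threshold set by $Q$. Unlike (2.5), this realization needs a heavy gravitino.

We now neglect $\Lambda$ and write $\delta=t-t_v$. The slow-roll equation is
$$
\frac{dt}{dN}=X,\qquad X=\frac{2\,k''^{-1}Q'}{Q}.
$$
Consider the Bregman divergence of $k$,
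$$
D(t)=k(t_v)-k(t)+k'(t)\cdot\delta .
$$
It vanishes at $t_v$, and its gradient is $\partial D/\partial t=k''\delta$. Euler's identity for $Q$ gives
$$
\frac{dD}{dN}=\frac{2\,\delta\cdot Q'}{Q}=2p .
$$
On every slow-roll trajectory which ends in the vacuum, the remaining number of e-folds is therefore
$$
N=\frac1{2p}\Big[\tau\cdot t_v-d-\ln\frac{P(t_v)}{P(t)}\Big].\tag{5.3}
$$
This does not depend on the coefficients of $Q$. It is the curved counterpart of the relation $N=\sum_i\varphi_i^2/4$ of quadratic multi-field inflation [21].

Define $\sigma^2=k''(\delta,\delta)$. Using (5.3) as $\mathcal N$ in (4.1), we obtain
$$
r=\frac{16p^2}{\sigma^2},\qquad
1-n_s=\frac12k''(X,X)+\frac{4p+k'''(\delta,\delta,X)}{\sigma^2}.\tag{5.4}
$$
As a check, take $P=t^{3\alpha}$ and $p=2$, and put $\lambda=t_v/t$. Then (5.4) gives the known E-model expressions $r=64/[3\alpha(\lambda-1)^2]$ and $1-n_s=8(\lambda+1)/[3\alpha(\lambda-1)^2]$.

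Eq. (5.3) also gives $\ell=(t_v-t)/(2p)$. Thus $\ell_\infty=t_v/(2p)$ lies in $\mathcal C$, as anticipated. We can, however, bound $r$ at any point and any $N$. In general, set
$$
\lambda=\frac{\tau\cdot t_v}{d},\qquad\Pi=\frac{P(t_v)}{P(t)},\qquad\text{so that}\qquad 2pN=d(\lambda-1)-\ln\Pi .
$$

For the upper bound, suppose that $\Pi\ge1$, so that horizon exit occurs at a volume no larger than in the vacuum. Then (2.1) and Cauchy–Schwarz give
$$
2pN\le d(\lambda-1)=-k''(t,\delta)\le\sqrt d\,\sigma ,
$$
and hence $r\le4d/N^2$.

For the lower bound, assume (4.8). Taking $\xi=t$ there shows that $d\ge1$. The Hessian of $P^{1/d}$ is a negative multiple of $k''-\tau\otimes\tau/d$, and this form is non-negative by Cauchy–Schwarz. So $P^{1/d}$ is concave, and comparison with its tangent plane at $t$ gives $\Pi\le\lambda^d$.

It follows that $0<\lambda\le\lambda_N$, where $\lambda_N\ge1$ is defined by
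$$
\lambda_N-1-\ln\lambda_N=\frac{2pN}{d}.\tag{5.5}
$$
By (2.1) and (4.9),
$$
\sigma^2=k''(t_v,t_v)-2d\lambda+d\le d^2\lambda^2-2d\lambda+d .
$$
The right-hand side is convex in $\lambda$. It is at most $d^2\lambda_N^2$ at both $\lambda=0$ and $\lambda=\lambda_N$, so $\sigma\le d\lambda_N$.

We have proved that, for any number of moduli and any $Q$,
$$
\frac{16p^2}{(d\lambda_N)^2}\;\le\;r\;\le\;\frac{12\alpha}{N^2}.\tag{5.6}
$$
The lower bound holds for all initial conditions under (4.8), and the upper bound holds whenever $\Pi\ge1$. Since $d\lambda_N=2pN+O(\ln N)$, the lower bound is $4/N^2$ up to a relative correction of order $\ln N/N$.

For a Calabi–Yau volume with $p=2$ and $N=55$, Eq. (5.5) gives $\lambda_N<79$. The window is then
$$
1.1\times10^{-3}<r<4.0\times10^{-3},\tag{5.7}
$$
whatever the Hodge numbers, intersection numbers and mass matrix.

Both ends of (5.6) are sharp at large $N$. Take $P=t^1t^2t^3$ and let $\lambda_i=t_v^i/t^i$. Then
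$$
2pN=\sum_i(\lambda_i-1-\ln\lambda_i),\qquad\sigma^2=\sum_i(\lambda_i-1)^2 .
$$
The sublevel sets of $D$ are compact, so every slow-roll trajectory ends in the vacuum. If $\lambda_2=\lambda_3=1$ and $\lambda_1\to\infty$, then $rN^2\to4$. If the three $\lambda_i$ are equal and large, then $rN^2\to12$. All intermediate values occur by continuity.

## 6 Discussion

We have shown that the attractor mechanism of [3] requires neither a single modulus nor constant curvature. Homogeneity fixes the tilt and the maximal tensor signal. The Hessian form of the metric makes the motion integrable on the plateau and gives all light directions the same mass. The uplifting sector is arbitrary, and the axion mass (3.3) does not depend on the geometry.

The interpretation of $\alpha$ changes accordingly. It is the degree of homogeneity of $P$ divided by three, and it measures a curvature only in special cases. The observable $\alpha_{\rm eff}$ also retains a memory of the end of inflation, through $\ell_\infty$. Products of disks with identified moduli give the discrete values $3\alpha=1,\dots,7$ [7]. Under the conditions of Sec. 5, the extreme values of this list become the ends of a continuous window, for any $P$ of degree seven satisfying (4.8).

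These results have limits. Eq. (4.4) is a large-$N$ statement along each trajectory, and it is not uniform as the trajectory moves away from the central ray. In a product geometry it applies again to later stages, with the settled moduli included among the $z$. We have not treated staged inflation with generic couplings on a general cone.

Sec. 5 covers all initial conditions, but follows the slow-roll flow down to the vacuum. It omits the oscillations of the moduli, which can change $\ell$ appreciably when several of them leave slow roll almost together. Eqs. (4.4)–(4.7) do not rely on that approximation.

Finally, as in [3], the prefactor of the superpotential is an input. We have not derived it from a compactification, nor examined quantum gravity constraints on the length of the plateau [12]. Finding a string construction that produces it would turn (5.7) into a test of Calabi–Yau moduli by B-mode experiments.
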